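\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=2.75cm]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}

\begin{document}

\title{Counting configurations and polytopes with any fixed number of levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every fixed odd $k$, there are $2^{\Theta(d^{k+1}\log d)}$ maximal rank-$d$ matrices with entries in $\{0,\ldots,k\}$, up to permutations of rows and columns. The lower bound holds for even $k$ as well. For $k\ge2$, we also obtain $2^{\Omega(d^k\log d)}$ combinatorial types of $d$-polytopes that have a slack matrix with such entries. The order of magnitude for $2$-level polytopes is not settled here.
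\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge1$. Let $\M_{d,k}$ consist of the real matrices of rank $d$ with entries in $\{0,\ldots,k\}$, distinct rows and distinct columns. Call such a matrix \emph{maximal} if no larger member of $\M_{d,k}$ contains it. We study the number $N_k(d)$ of maximal matrices, counted up to permutations of rows and columns, and find the order of $\log N_k(d)$ for all odd $k$. Constants in asymptotic notation may depend on $k$.

\subsection{Motivation}

The log-rank conjecture of Lov\'asz and Saks~\cite{LS} asks whether a $0/1$-matrix of rank $d$ always has deterministic communication complexity polynomial in $\log d$. An upper bound of $O(\sqrt d)$ is due to Sudakov and Tomon~\cite{ST}, and Pabbaraju~\cite{Pab} gave matrices that need $\Omega(\log^2d)$ bits. Allowing entries in $\{0,\ldots,k\}$ gives an equivalent conjecture, because by interpolation the indicator matrix of each value has rank $O(d^k)$. In either version only the maximal matrices matter, and $\log N_k(d)$ measures how much information one of them can hold.

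The same matrices occur in geometry. A \emph{slack matrix} of a polytope $P=\{x\mid Ax\ge b\}=\conv\{v_1,\ldots,v_n\}$ has entries $A_iv_j-b_i$, and slack matrices of cones are defined likewise. We say that a polytope or pointed cone has \emph{slack at most $k$} if it has a slack matrix with entries in $\{0,\ldots,k\}$. For $k=1$ these are the $2$-level polytopes and cones, see~\cite{Bohn,GPT,KW}.

The closest earlier work is that of Fiorini, Macchia and Pashkovich~\cite{FMP}. They place the number of $2$-level $d$-polytopes between $2^{\Omega(d^2)}$ and $2^{O(d^2\log d)}$, and prove
\[
2^{\Omega(d^2)}\le N_1(d)\le 2^{O(d^2\log^3d)}.
\]
They ask for sharper estimates, and observe that their simplest argument also bounds $N_k(d)$ from above for larger $k$.

\subsection{Contribution and outline}

The main result is the following.

\begin{thm}\label{thm:main}
For every fixed $k\ge1$ we have $N_k(d)\ge2^{\Omega(d^{k+1}\log d)}$. If $k$ is odd, then
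\[
N_k(d)=2^{\Theta(d^{k+1}\log d)}.
\]
\end{thm}

The lower bound is proved in Section~\ref{sec:lower}. Its starting point is a $0/1$-matrix of rank $O(d)$ with $2^{\Omega(d\log d)}$ mutually incompatible zero rectangles. At the price of raising the entries by at most $k$, we can choose $\Omega(d^k)$ such rectangles independently while the rank stays $O(d)$.

In Section~\ref{sec:polytopes} we turn to polytopes. There we adapt the classical construction of matroids from codes~\cite{Knuth,PvdP} to products of simplices.

\begin{thm}\label{thm:polytopes}
For every fixed $k\ge2$, there are at least $2^{\Omega(d^k\log d)}$ combinatorial types of $d$-polytopes with slack at most $k$. The same holds for $d$-cones.
\end{thm}

Section~\ref{sec:upper} contains the upper bounds, which develop the encoding of~\cite{FMP}. We do not resolve the two main questions on $2$-level polytopes raised in~\cite{FMP}, namely their number and their extension complexity. The remaining gaps are described in Section~\ref{sec:discussion}.

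\section{Preliminary definitions and results}

We write $[n]\coloneqq\{1,\ldots,n\}$, and $X[I,J]$ for the submatrix of $X$ with rows $I$ and columns $J$. A \emph{rectangle} is a product of a set of rows and a set of columns. If $X$ has rank $r$ and $X[I,J]$ is a nonsingular $r\times r$ submatrix, then every entry satisfies
\begin{equation}\label{eq:skeleton}
X(a,b)=X[a,J]\,X[I,J]^{-1}X[I,b].
\end{equation}
For $r=0$ the right-hand side is read as $0$. In particular, a row is determined by its entries in $J$, and a column by its entries in $I$. A matrix in $\M_{d,k}$ therefore has at most $(k+1)^d$ rows and at most $(k+1)^d$ columns, and it is contained in a maximal one.

Extending a definition from~\cite{FMP}, we call $(A,B)$ a \emph{$(d,k)$-configuration} if $A$ and $B$ are spanning subsets of $\R^d$ with $\ip ab\in\{0,\ldots,k\}$ for all $a\in A$ and $b\in B$, and neither set can be enlarged. Thus each of the two sets determines the other.

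By~\eqref{eq:skeleton}, a rank factorization of a matrix extends to every larger matrix of the same rank. Hence the maximal members of $\M_{d,k}$ are exactly the matrices $(\ip ab)_{a\in A,b\in B}$ of $(d,k)$-configurations. Rank factorizations are unique up to a change of basis, so $N_k(d)$ also counts configurations up to a change of basis.

Upper bounds on $N_k$ carry over to cones and polytopes.

\begin{lem}\label{lem:transfer}
The $d$-cones with slack at most $k$ form at most $N_k(d)$ linear equivalence classes. The $d$-polytopes with slack at most $k$ form at most $(k+1)^{d+1}N_k(d+1)$ affine equivalence classes.
\end{lem}

\begin{proof}
Let $K=\cone(B_0)=\{x\in\R^d\mid\ip ax\ge0\text{ for all }a\in A_0\}$ be pointed and full-dimensional, with all products between $A_0$ and $B_0$ in $\{0,\ldots,k\}$. Both sets span $\R^d$. Enlarge them to a configuration $(A,B)$. Every vector of $B$ is nonnegative on $A_0$, so $\cone(B)=K$. This gives the first bound.

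For a polytope $P$, apply this to the cone over $P\times\{1\}$, including in $A_0$ the last coordinate functional $h$. Then $P$ is affinely equivalent to $\{x\in\cone(B)\mid\ip hx=1\}$. There are at most $(k+1)^{d+1}$ choices for $h\in A$.
\end{proof}

\section{Lower bound on the number of configurations}\label{sec:lower}

We first reduce the problem to finding many incompatible rectangles in a single matrix of low rank.

\begin{lem}\label{lem:rectangles}
Let $W$ be a real matrix of rank at most $d$, with at most $n$ rows and at most $n$ columns. Let $R_\omega\times C_\omega$, $\omega\in\Omega$, be nonempty rectangles. Suppose that all entries of $W[R_\omega,C_{\omega'}]$ lie in $\{0,\ldots,k\}$ if and only if $\omega=\omega'$. Then
\[
N_k(d)\ge\frac{|\Omega|}{(n+1)^{4d}\,(k+1)^{2d^2}}.
\]
\end{lem}

\begin{proof}
Write $W(a,b)=\ip{p_a}{q_b}$ with $p_a,q_b\in\R^d$. Fix one representative of each of the $N_k(d)$ classes of maximal matrices. We attach a record to every $\omega$ and show that the records are distinct.

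Let $X\coloneqq W[R_\omega,C_\omega]$, and let $r$ be its rank. First record the subspaces
\[
U\coloneqq\operatorname{span}\{p_a\mid a\in R_\omega\},\qquad
V\coloneqq\operatorname{span}\{q_b\mid b\in C_\omega\}.
\]
Also record ordered lists $I\subseteq R_\omega$ and $J\subseteq C_\omega$ of length $r$ such that $W[I,J]$ is nonsingular. Each of these four objects is specified by a list of at most $d$ rows or columns of $W$. Together they have at most $(n+1)^{4d}$ possible values.

Next form the block-diagonal matrix $X'\coloneqq X\oplus\mathrm{Id}_{d-r}$. It has rank $d$ and entries in $\{0,\ldots,k\}$. After repeated rows and columns are merged, it is contained in one of the representatives, say $Y$. This gives maps from the rows and columns of $X'$ to those of $Y$ that preserve all entries.

Let $\hat I$ be the image of the list $I$ followed by the $d-r$ new rows, and define $\hat J$ in the same way. Record $Y$, $\hat I$ and $\hat J$. There are at most $N_k(d)(k+1)^{2d^2}$ possibilities, and
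\[
Y[\hat I,\hat J]=W[I,J]\oplus\mathrm{Id}_{d-r}.
\]

Suppose that $\omega$ and $\omega'$ have the same record. Take $a\in R_\omega$ and $b\in C_{\omega'}$. Let $\hat a$ be the image of $a$ under the row map for $\omega$, and let $\hat b$ be the image of $b$ under the column map for $\omega'$. The vectors $Y[\hat a,\hat J]$ and $Y[\hat I,\hat b]$ are $W[a,J]$ and $W[I,b]$ padded with zeros. By~\eqref{eq:skeleton},
\[
Y(\hat a,\hat b)=W[a,J]\,W[I,J]^{-1}W[I,b].
\]
The inner product has rank $r$ on $U\times V$, so the matrix $W[R_\omega\cup R_{\omega'},C_\omega\cup C_{\omega'}]$ has rank $r$. Applying~\eqref{eq:skeleton} to this matrix shows that the right-hand side above equals $W(a,b)$. Thus every entry of $W[R_\omega,C_{\omega'}]$ is an entry of $Y$, which forces $\omega=\omega'$.
\end{proof}

The next lemma stores $t$ linear orders on $[t]$ in a zero rectangle. Treating the orders separately would cost rank about $t^3$. We use only $O(t^2)$, because the part of the matrix that involves pairs is shared by all the orders.

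\begin{lem}\label{lem:orders}
For every $t\ge2$ there is a $0/1$-matrix $M$ of rank at most $2t^2$, with at most $t^22^t$ rows and at most $t^22^t$ columns, that has the following property. There are nonempty rectangles $R_\pi\times C_\pi$, indexed by a set $\Pi$ of size $(t!)^t$, such that $M[R_\pi,C_{\pi'}]=0$ if and only if $\pi=\pi'$.
\end{lem}

\begin{proof}
A row is a pair $(e,w)$, where $e\subseteq[t]$ has two elements and $w=(w_1,\ldots,w_t)\in e^t$. A column is a pair $(s,S)$ with $s\in[t]$ and $S\subseteq[t]$. Put
\[
M\bigl((e,w),(s,S)\bigr)\coloneqq\ind{S\cap e\ne\varnothing}-\ind{w_s\in S}.
\]
Since $w_s\in e$, this is $0$ or $1$. The first term depends on the row only through $e$, so it has rank at most $\binom t2$. The second term has rank at most $t^2$, because
\[
\ind{w_s\in S}=\sum_{i,u\in[t]}\ind{w_i=u}\cdot\ind{s=i,\ u\in S}.
\]

Let $\Pi$ be the set of tuples $\pi=(<_1,\ldots,<_t)$ of linear orders on $[t]$. Define
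\begin{align*}
R_\pi&\coloneqq\{(e,w)\mid w_s\text{ is the $<_s$-smaller element of $e$, for every }s\in[t]\},\\
C_\pi&\coloneqq\{(s,S)\mid S\text{ is an initial segment of }{<_s}\}.
\end{align*}
An initial segment that meets $e$ contains the smaller element of $e$. Hence $M[R_\pi,C_\pi]=0$.

If $\pi\ne\pi'$, there are $s,u,v$ with $u<_sv$ and $v<'_su$. The row of $R_\pi$ with $e=\{u,v\}$ has $w_s=u$. The initial segment $S$ of $<'_s$ that ends at $v$ meets $e$ and avoids $u$. This row and the column $(s,S)\in C_{\pi'}$ meet in an entry equal to $1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $d$ be large, and put $m\coloneqq\lfloor d/(k+1)\rfloor$ and $t\coloneqq\lfloor\sqrt{m/2}\rfloor$. Take $M$ from Lemma~\ref{lem:orders}. For $g,h\in[m]^k$, a row $a$ of $M$ and a column $b$ of $M$, let
\[
W\bigl((g,a),(h,b)\bigr)\coloneqq M(a,b)+\sum_{j=1}^k\ind{g_j=h_j}.
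\]
The rank of $W$ is at most $2t^2+km\le d$. Its entries lie in $\{0,\ldots,k+1\}$, and an entry equals $k+1$ exactly when $g=h$ and $M(a,b)=1$.

Let $\Omega$ be the set of all maps $\omega:[m]^k\to\Pi$, and put
\[
R_\omega\coloneqq\{(g,a)\mid a\in R_{\omega(g)}\},\qquad
C_\omega\coloneqq\{(h,b)\mid b\in C_{\omega(h)}\}.
\]
The submatrix $W[R_\omega,C_{\omega'}]$ avoids the value $k+1$ if and only if $M[R_{\omega(g)},C_{\omega'(g)}]=0$ for all $g$. By Lemma~\ref{lem:orders}, this happens if and only if $\omega=\omega'$.

We may therefore apply Lemma~\ref{lem:rectangles} with $n=m^kt^22^t$. Since $\log n=O(\sqrt d)$, we obtain
\[
\log N_k(d)\ge m^k\,t\log(t!)-O(d^2)=\Omega(d^{k+1}\log d).\qedhere
\]
\end{proof}

\section{Lower bound on the number of polytopes}\label{sec:polytopes}

Let $k\ge2$ and $m\ge4$. Consider the product of $k+1$ simplices
\[
Q\coloneqq\Bigl\{x\in\R_{\ge0}^{[k+1]\times[m]}\Bigm|\sum_{u\in[m]}x_{j,u}=1\text{ for all }j\in[k+1]\Bigr\}.
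\]
Its vertices $v_y$ are indexed by the words $y\in[m]^{k+1}$. Two vertices are adjacent exactly when their words have Hamming distance $1$.

A \emph{code} is a set $Z$ of words at pairwise distance at least $2$. For a code $Z$ and a word $z$, put
\[
P_Z\coloneqq\conv\{v_y\mid y\notin Z\},\qquad
s_z(x)\coloneqq k-\sum_{j=1}^{k+1}x_{j,z_j}.
\]
Note that $s_z(v_y)=\dist(y,z)-1$.

\begin{clm}\label{clm:description}
For every code $Z$,
\[
P_Z=\{x\in Q\mid s_z(x)\ge0\text{ for all }z\in Z\}.
\]
The polytope $P_Z$ has dimension $(k+1)(m-1)$ and slack at most $k$. Each inequality $x_{j,u}\ge0$ defines a facet of it.
\end{clm}

\begin{proof}
We prove the description by induction on $|Z|$, the empty code being trivial. Let $z\in Z$ and $P'\coloneqq P_{Z\setminus\{z\}}$. The polytope $P'$ lies in $Q$, and it contains $v_z$ together with all neighbors of $v_z$ in $Q$. So $P'$ and $Q$ have the same edges at $v_z$.

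The only vertex of $P'$ with $s_z<0$ is $v_z$, and all its neighbors satisfy $s_z=0$. Intersecting $P'$ with the halfspace $s_z\ge0$ therefore removes $v_z$ and creates no new vertex. The result is $P_Z$, as required.

For $y\notin Z$ and $z\in Z$ we have $s_z(v_y)\in\{0,\ldots,k\}$, and the coordinates of $v_y$ are $0$ or $1$. This bounds the slack. At the barycenter of $Q$, or of any facet of $Q$, every $s_z$ is at least $k-(k+1)/(m-1)>0$. Near these points $P_Z$ coincides with $Q$, which proves the remaining assertions.
\end{proof}

\begin{clm}\label{clm:codes}
There are at least $2^{\Omega(m^k\log m)}$ codes.
\end{clm}

\begin{proof}
Let $m$ be large, and choose $\ell\coloneqq\lfloor m^k/(2k+2)\rfloor$ words one at a time. Each chosen word rules out at most $(k+1)m$ words, so at least $m^{k+1}/2$ choices remain at every step. The number of codes obtained is at least
\[
\frac{(m^{k+1}/2)^\ell}{\ell!}\ge\Bigl(\frac{m^{k+1}}{2\ell}\Bigr)^{\ell}\ge m^\ell.\qedhere
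\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytopes}]
Write $d=(k+1)(m-1)+r$ with $0\le r\le k$. By Claim~\ref{clm:description}, $P_Z\times[0,1]^r$ is a $d$-polytope with slack at most $k$ and with $d^{O(1)}$ facets.

Suppose that we know its combinatorial type and, for each pair $(j,u)$, which facet is given by $x_{j,u}=0$. The word $y$ of a vertex can then be read off: $y_j$ is the unique $u$ for which the vertex is not on the facet $x_{j,u}=0$. The words that never occur form $Z$.

There are at most $2^{O(d\log d)}$ ways to mark these facets. Each combinatorial type therefore arises from at most that many codes, and Claim~\ref{clm:codes} gives the bound. For $d$-cones, take the cones over the polytopes obtained in dimension $d-1$.
\end{proof}

\section{Upper bounds on the number of configurations}\label{sec:upper}

We use two ideas from~\cite{FMP}. Polynomial conditions become linear in a space of monomials, and nonnegative conditions can be replaced by their sum. The second step needs integrality. In~\cite{FMP} this is arranged by passing to a higher dimension, which costs logarithmic factors. We record the relevant lattice directly instead.

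\begin{lem}\label{lem:lattices}
At most $(kd)^{2d^2}$ lattices of rank $d$ are generated by subsets of $\{0,\ldots,k\}^d$.
\end{lem}

\begin{proof}
By Hadamard's inequality, such a lattice has index at most $D\coloneqq(kd)^d$ in $\Z^d$. It has a basis in Hermite normal form~\cite[Chapter~4]{Sch}. This is a lower triangular integer matrix whose positive diagonal entries $h_1,\ldots,h_d$ multiply to the index, and whose other entries in row $i$ lie in $\{0,\ldots,h_i-1\}$. There are at most $D^d$ diagonals, and each has at most $\prod_ih_i^{d-1}\le D^{d-1}$ completions.
\end{proof}

\begin{thm}\label{thm:upper}
Let $L\coloneqq\binom{d+k+1}{k+1}$. Then $N_k(d)\le(k+1)^{dL}$. If $k$ is odd, then also
\[
N_k(d)\le(kd)^{2d^2}\bigl(Lk^{k+1}+1\bigr)^{L}.
\]
\end{thm}

\begin{proof}
Let $(A,B)$ be a $(d,k)$-configuration. Change basis so that $A$ contains the standard unit vectors. Then $B\subseteq\{0,\ldots,k\}^d$.

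Let $\nu(b)\in\R^L$ list the values at $b$ of all monomials of degree at most $k+1$, and put
\[
p(x)\coloneqq x(x-1)\cdots(x-k).
\]
For each $a\in\R^d$, expanding the product gives a vector $c(a)\in\R^L$, depending only on $a$, such that $p(\ip ab)=\ip{c(a)}{\nu(b)}$ for all $b$.

Choose $J\subseteq B$ with $|J|\le L$ such that $\nu(J)$ and $\nu(B)$ have the same span. By maximality of $A$,
\begin{equation}\label{eq:generators}
A=\{a\in\R^d\mid p(\ip ab)=0\text{ for all }b\in J\}.
\end{equation}
So $J$ determines the configuration. Listing $J$ as a sequence of $L$ vectors, with repetitions if necessary, gives the first bound.

Now let $k$ be odd. Then $p$ is nonnegative on $\Z$: it vanishes on $\{0,\ldots,k\}$, and elsewhere it is a product of an even number of factors of the same sign. Let $\Lambda$ be the lattice generated by $B$, let $\Lambda^*$ be its dual lattice, and put
\[
T\coloneqq\sum_{b\in J}\nu(b).
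\]
We have $A\subseteq\Lambda^*$. For $a\in\Lambda^*$, every term of the sum $\ip{c(a)}{T}=\sum_{b\in J}p(\ip ab)$ is nonnegative. Hence~\eqref{eq:generators} becomes
\[
A=\{a\in\Lambda^*\mid\ip{c(a)}{T}=0\}.
\]
The pair $(\Lambda,T)$ thus determines the configuration. The $L$ coordinates of $T$ are integers between $0$ and $Lk^{k+1}$, and Lemma~\ref{lem:lattices} bounds the number of choices for $\Lambda$.
\end{proof}

Since $L=O(d^{k+1})$, the second bound is $2^{O(d^{k+1}\log d)}$. This completes the proof of Theorem~\ref{thm:main}. By Lemma~\ref{lem:transfer}, a bound of the same form holds for polytopes and cones with slack at most $k$ when $k$ is odd.

\section{Discussion}\label{sec:discussion}

The last section of the arXiv version of~\cite{FMP} states, without a detailed proof, the bound $N_k(d)\le(k+1)^{d\binom{d+k+1}{k}}$. This is $2^{O(d^{k+1})}$, so by Theorem~\ref{thm:main} it cannot hold as printed for large $d$. The argument indicated there gives the first bound of Theorem~\ref{thm:upper}, with $\binom{d+k+1}{k+1}$ in the exponent.

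For even $k$, our results leave $\log N_k(d)$ between $\Omega(d^{k+1}\log d)$ and $O(d^{k+2})$. The polynomial $p$ then takes both signs on $\Z$, and rank alone does not control the resulting cancellation. To see this, consider the matrix with rows $(i,T)$, columns $(j,S)$ and entries $\ind{i\in S}-\ind{j\in T}$, where $i,j\in[r]$ and $S,T\subseteq[r]$. Its rank is at most $2r$. Every bipartite graph on two copies of $[r]$ gives a zero rectangle, by pairing each node with its neighborhood. No two of these $2^{r^2}$ rectangles lie in a common zero rectangle.

For polytopes with slack at most $k\ge2$, the logarithm of the count is $\Omega(d^k\log d)$. For odd $k$ this is within a factor $O(d)$ of the upper bound, and we do not know which side is closer to the truth. For $k=1$, the construction of Section~\ref{sec:lower} produces configurations but gives no control over the facets of their convex hulls. The gap between $2^{\Omega(d^2)}$ and $2^{O(d^2\log d)}$ for $2$-level polytopes and cones therefore remains.

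\begin{thebibliography}{99}

\bibitem{Bohn}
A.~Bohn, Y.~Faenza, S.~Fiorini, V.~Fisikopoulos, M.~Macchia and K.~Pashkovich, \emph{Enumeration of $2$-level polytopes}, arXiv:1703.01943.

\bibitem{FMP}
S.~Fiorini, M.~Macchia and K.~Pashkovich, \emph{Bounds on the number of $2$-level polytopes, cones and configurations}, arXiv:1806.06011.

\bibitem{GPT}
J.~Gouveia, P.~A.~Parrilo and R.~R.~Thomas, \emph{Theta bodies for polynomial ideals}, SIAM J. Optim. \textbf{20} (2010), 2097--2118.

\bibitem{Knuth}
D.~E.~Knuth, \emph{The asymptotic number of geometries}, J. Combin. Theory Ser. A \textbf{16} (1974), 398--400.

\bibitem{KW}
A.~Kupavskii and S.~Weltge, \emph{Binary scalar products}, arXiv:2008.07153.

\bibitem{LS}
L.~Lov\'asz and M.~Saks, \emph{Communication complexity and combinatorial lattice theory}, J. Comput. System Sci. \textbf{47} (1993), 322--349.

\bibitem{Pab}
C.~Pabbaraju, \emph{Optimal unambiguous DNFs and Alon--Saks--Seymour}, arXiv:2608.02533.

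\bibitem{PvdP}
R.~Pendavingh and J.~van der Pol, \emph{Enumerating matroids of fixed rank}, arXiv:1512.06655.

\bibitem{Sch}
A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{ST}
B.~Sudakov and I.~Tomon, \emph{Matrix discrepancy and the log-rank conjecture}, arXiv:2311.18524.

\end{thebibliography}

\end{document}
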